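\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tnorm}[1]{|\mkern-2.5mu|\mkern-2.5mu|#1|\mkern-2.5mu|\mkern-2.5mu|}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Th}{\mathcal T_h}

\title{Sharp Locking Estimates of Four-Node Elements\\ on Quadrilateral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $Q_1$--$P_0$ element and the MITC4 plate element are known to be free of locking on rectangular meshes and on twice refined meshes. It is shown that this property does not extend to all shape regular quadrilateral meshes. For every load there is a mesh, arbitrarily close to a uniform grid, on which the $Q_1$--$P_0$ Stokes velocity is identically zero. The same mesh locks every symmetric four-node elasticity element that passes the patch test, and a similar mesh locks MITC4. Convergence also fails on a fixed pattern of congruent trapezoids. The worst energy error over shape regular meshes is then determined: its order is $\min\{1,h\sqrt\lambda\}$ for the Lam\'e parameter $\lambda$, and $\min\{1,h+h^2/t\}$ for the plate thickness $t$. Lastly, on randomly perturbed grids both elements are proved to converge with order $h$ in mean square, uniformly in $\lambda$ and $t$. The upper bounds for elasticity rest on an error equation valid for any stabilization, and no global inf-sup condition is used.
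\end{abstract}

\section{Introduction}
We work with two model problems on a convex polygon $\Omega\subset\mathbb R^2$. The first is plane elasticity with unit shear modulus and Lam\'e parameter $\lambda\ge1$: given $f\in L^2(\Omega)^2$, find $u\in H_0^1(\Omega)^2$ such that
\begin{equation}\label{eq:elas}
(\mathbb C\eps(u),\eps(v))=(f,v)\quad\forall v\in H^1_0(\Omega)^2,
\qquad \mathbb C\eps:=2\eps+\lambda(\operatorname{tr}\eps)I .
\end{equation}
Its limit as $\lambda\to\infty$ is the Stokes problem, whose velocity is denoted by $u^\infty$. The second is the clamped Reissner--Mindlin plate of scaled thickness $0<t\le1$: given $g\in L^2(\Omega)$, find $(\theta,w)\in H_0^1(\Omega)^2\times H_0^1(\Omega)$ such that
\begin{equation}\label{eq:plate}
b(\theta,\phi)+(\zeta,\nabla y-\phi)=(g,y)\quad\forall(\phi,y),
\qquad \zeta:=t^{-2}(\nabla w-\theta),
\end{equation}
where $b$ is the bending form of a fixed isotropic material. A method is \emph{free of locking} on a sequence of meshes if its error tends to zero with the mesh size $h$, uniformly in $\lambda$ or $t$.

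The most popular remedies for locking on quadrilaterals keep the vertices as the only nodes. For \eqref{eq:elas} one replaces the divergence by its element mean \cite{NPR}, which gives the $Q_1$--$P_0$ element. The hourglass controlled \cite{FB}, hybrid stress \cite{PS84}, enhanced strain \cite{SR} and linear virtual elements \cite{BBM} are alternatives with the same nodes. For \eqref{eq:plate} the standard choice is MITC4 \cite{BD}.

The checkerboard pressure rules out a uniform inf-sup condition for $Q_1$--$P_0$ and for MITC4. Optimal estimates were nevertheless proved on special meshes. For the $Q_1$--$P_0$ velocity this was done by Johnson and Pitk\"aranta on rectangles \cite{JP}, and by Pitk\"aranta and Stenberg on meshes obtained by bisecting a quadrilateral mesh twice \cite{PiSt}. For MITC4 it was done by Bathe and Brezzi on rectangles \cite{BB}, and by Dur\'an et al.\ on twice bisected meshes \cite{Duran}. The experiments in \cite{Duran} show good behavior on meshes outside this class as well. We refer to \cite{BCR} for enhanced strains and to \cite{BBF,MO} for further background.

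The known negative results are of a different kind. Sani et al.\ \cite{Sani} observed that a small motion of the nodes turns the checkerboard into an ``impure'' mode, which adds a constraint and produces large pressures. Boland and Nicolaides \cite{BN} showed that the pressure may fail to converge. MacNeal \cite{MacNeal} proved that tapered elements passing the patch test are too stiff in bending, an effect of the aspect ratio. To our knowledge it has remained open whether the velocity, displacement or deflection is free of locking on \emph{every shape regular} quadrilateral mesh.

The aim of this paper is to answer this question, in the negative, and to find the exact size of the error. There are three results.

First, on the unit square and for any load, the nodes of a uniform grid can be moved by at most a prescribed distance $\eta$ so that
\[
\norm{u_h}\lesssim\frac{\norm f_{L^1}}{\eta\sqrt\lambda},\qquad\text{respectively}\qquad
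\norm{\theta_h}_1+\norm{w_h}_1\lesssim\frac{t\,\norm g_{L^1}}{\eta h}.
\]
The discrete solution thus vanishes in the incompressible or thin limit. As $\eta$ is arbitrary, no condition of closeness to parallelograms, of the type used in \cite{ABF}, can prevent this. The first bound holds for all the elasticity elements named above.

Second, upper and lower bounds of the same order are obtained over all shape regular meshes. They show that the $Q_1$--$P_0$ element keeps its first order rate on all such meshes only for bounded $\lambda$, and MITC4 only for $t\gtrsim h$. The methods can fail altogether once $\lambda h^2$ is large or $t/h^2$ is small. The upper bounds use standard tools; the lower bounds are the new part.

Third, the bad meshes are exceptional. If the nodes are moved at random, the optimal rate holds in mean square, uniformly in $\lambda$ and $t$, although the mesh is not a refinement of a coarser one.

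Our upper bounds for elasticity follow the analysis of the linear virtual element method by Cao and Chen \cite{CC}, which treats the Poisson equation on anisotropic polygons. They write an error equation that holds for any stabilization and measure the error in the norm of the scheme. The decisive term is then the element mean of a gradient. It is a sum over edges, in which paired edges nearly cancel. In \cite{CC} this cancelation removes the aspect ratio. Here the same edge sum is multiplied by $\lambda$, so what survives the cancelation enters the refined bound \eqref{eq:upperm}. For the locking results, we find that the element integrals of the divergence, added up with checkerboard signs, form a discrete \emph{wave operator} acting on the node positions. Solving a wave equation then produces a mesh on which the load is a discrete pressure gradient. No property of the stabilization other than its sign enters this step.

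The remaining sections are arranged as follows. Section~\ref{sec:elements} defines the methods and derives their error equations. Section~\ref{sec:mesh} describes the meshes and the two edge cancelations. Upper bounds are proved in Section~\ref{sec:upper}, locking and lower bounds in Section~\ref{sec:lock}, and the estimate on random grids in Section~\ref{sec:random}. Two elementary tools are proved in Appendices A and B.

We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\norm\cdot_{k,D}$, $|\cdot|_{k,D}$ for Sobolev norms and seminorms. The elementwise mean is $\Pi$. For plane vectors $a\times b:=a_1b_2-a_2b_1$, and $\rot\phi:=\partial_1\phi_2-\partial_2\phi_1$. Constants hidden in $\lesssim$ and $\eqsim$ may depend on $\Omega$, on $b$, and on the constants in {\bf A1} and {\bf S} below. They never depend on $h$, $\eta$, $\lambda$ or $t$. We shall use the regularity estimates \cite{BS,AF}
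\begin{equation}\label{eq:reg}
\norm u_2+\lambda\norm{\dv u}_1\lesssim\norm f,\qquad
\norm\theta_2+\norm w_2+\norm\zeta+t\norm\zeta_1\lesssim\norm g .
\end{equation}

\section{Four-node elements}\label{sec:elements}
This section introduces the two discretizations and reduces their error analysis to an approximation problem. All meshes are conforming and shape regular in the sense of {\bf A1} in Section~\ref{sec:mesh}.

\subsection{Element spaces}
Let $W_h\subset H_0^1(\Omega)$ be the isoparametric bilinear space on $\Th$, and $V_h:=W_h^2$. The nodal basis functions $\varphi_z$ are nonnegative, linear on each edge, and have sum at most one. The nodal interpolant satisfies \cite{GR}
\begin{equation}\label{eq:interp}
\norm{v-v_I}_{0,K}+h_K|v-v_I|_{1,K}\lesssim h_K^2|v|_{2,K}.
\end{equation}
The vertices $x_1,\dots,x_4$ of an element $K$ are numbered counterclockwise, modulo four. Set $e_k:=x_{k+1}-x_k$ and $v_k:=v(x_k)$. Recall that $2|K|=(x_3-x_1)\times(x_4-x_2)$. The following formulas are familiar from discrete duality finite volumes; see, e.g., \cite{BKN}.

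\begin{lemma}[the mean gradient]\label{lem:mean}
For $v\in V_h$ and $A:=\Pi\nabla v|_K$,
\begin{gather}
A(x_3-x_1)=v_3-v_1,\qquad A(x_4-x_2)=v_4-v_2,\label{eq:diag}\\
\int_K\dv v=\frac12\sum_{k=1}^4v_k\times(x_{k+1}-x_{k-1}).\label{eq:div}
\end{gather}
Moreover, $2\norm{\Pi\eps(v)}^2=\norm{\Pi\nabla v}^2+\norm{\Pi\dv v}^2$.
\end{lemma}
\begin{proof}
The divergence theorem and the trapezoidal rule give, for any vector $d$,
\[
|K|\,Ad=\sum_k\frac{v_k+v_{k+1}}2\,(d\times e_k)=\frac12\sum_kv_k\,\bigl(d\times(x_{k+1}-x_{k-1})\bigr).
\]
Choosing $d$ as a diagonal yields \eqref{eq:diag}, and taking the trace yields \eqref{eq:div}. By \eqref{eq:diag},
$2|K|\det A=(v_3-v_1)\times(v_4-v_2)=\sum_kv_k\times v_{k+1}$, and these edge terms cancel in the sum over $K$. The last claim follows from $\frac12|A+A^T|^2=|A|^2+(\operatorname{tr}A)^2-2\det A$.
\end{proof}

For the plate we also need the lowest order edge element space $\Gamma_h$ with zero tangential trace. It is the covariant transform of the fields $(a+b\hat x_2,\,c+d\hat x_1)$ on the reference square. Its degrees of freedom are the circulations $\gamma_e:=\int_e\gamma\cdot{\rm d}x$, and $R$ denotes the corresponding interpolation. It is standard (see \cite{Duran}) that $\nabla W_h\subset\Gamma_h$ and
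\begin{equation}\label{eq:R}
R\nabla w=\nabla w_I,\qquad \norm{\phi-R\phi}\lesssim h|\phi|_1,\qquad
\norm\gamma^2\eqsim\sum_e\gamma_e^2\quad(\gamma\in\Gamma_h).
\end{equation}

\subsection{Discretization using four-node elements}
By a \emph{four-node element} for \eqref{eq:elas} we mean any choice of symmetric positive semidefinite forms $a_K$ on the local spaces that passes the patch test:
\[
a_K(\ell,v)=(\mathbb C\eps(\ell),\eps(v))_K\qquad\text{for all affine fields $\ell$ and all $v$.}
\]
After static condensation, this covers the elements of \cite{NPR,FB,PS84,SR,BBM}. Let $v^K$ be an affine field with gradient $\Pi\nabla v|_K$. The patch test gives $a_K(\ell,v-v^K)=0$. Hence the assembled form has the splitting of a virtual element method (cf.\ \cite{CMRS}):
\begin{equation}\label{eq:split}
a_h(v,v')=(\mathbb C\Pi\eps(v),\Pi\eps(v'))+S(v,v'),\qquad
S(v,v'):=\sum_Ka_K(v-v^K,v'-v'^K).
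\end{equation}
The stabilization $S$ is positive semidefinite and may depend on $\lambda$. The discrete solution $u_h\in V_h$ satisfies
\begin{equation}\label{eq:elash}
a_h(u_h,v)=(f,v)\qquad\forall v\in V_h .
\end{equation}
By Lemma~\ref{lem:mean}, the energy of the scheme is
\begin{equation}\label{eq:tnorm}
\tnorm v^2:=a_h(v,v)=\norm{\Pi\nabla v}^2+(\lambda+1)\norm{\Pi\dv v}^2+S(v,v).
\end{equation}
The $Q_1$--$P_0$ element is the case $S(v,v)=2\norm{(I-\Pi)\eps(v)}^2$. Its Stokes velocity $u_h^\infty$ solves \eqref{eq:elash} with $V_h$ replaced by $\{v\in V_h:\Pi\dv v=0\}$. For the upper bounds, and only for them, we assume:
\begin{itemize}
\item[{\bf S.}] $S(v,v)\eqsim\norm{(I-\Pi)\eps(v)}^2$ on $V_h$, uniformly in $\lambda$.
\end{itemize}
Under {\bf S}, Korn's inequality gives $\tnorm v^2\eqsim\norm{\nabla v}^2+\lambda\norm{\Pi\dv v}^2$.

The MITC4 solution $(\theta_h,w_h)\in V_h\times W_h$ satisfies
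\begin{equation}\label{eq:plateh}
b(\theta_h,\phi)+(\zeta_h,\nabla y-R\phi)=(g,y)\quad\forall(\phi,y)\in V_h\times W_h,
\qquad\zeta_h:=t^{-2}(\nabla w_h-R\theta_h).
\end{equation}
The errors are measured by
\begin{align*}
E_\lambda&:=\norm{\nabla(u-u_h)}+\sqrt\lambda\,\norm{\Pi\dv(u-u_h)},\\
E_t&:=\norm{\nabla(\theta-\theta_h)}+\norm{\nabla(w-w_h)}+t\norm{\zeta-\zeta_h}.
\end{align*}

\subsection{Error equations}
The first identity below is the elasticity version of the error equation in \cite{CC}. The second goes back to Dur\'an and Liberman \cite{DL}.

\begin{theorem}[error equations]\label{thm:erreq}
Let $\sigma:=\mathbb C\eps(u)$. For any stabilization and all $u^*,v\in V_h$,
\begin{equation}\label{eq:err1}
a_h(u_h-u^*,v)=(\mathbb C\Pi\eps(u-u^*),\Pi\eps(v))-S(u^*,v)+((I-\Pi)\sigma,(I-\Pi)\eps(v)).
\end{equation}
For all $(\phi,y)\in V_h\times W_h$,
\begin{equation}\label{eq:err2}
b(\theta-\theta_h,\phi)+(\zeta-\zeta_h,\nabla y-R\phi)=(\zeta,\phi-R\phi).
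\end{equation}
\end{theorem}
\begin{proof}
We have $a_h(u_h,v)=(\sigma,\eps(v))=(\Pi\sigma,\Pi\eps(v))+((I-\Pi)\sigma,(I-\Pi)\eps(v))$. Subtracting $a_h(u^*,v)$ in the form \eqref{eq:split} gives \eqref{eq:err1}. Subtracting \eqref{eq:plateh} from \eqref{eq:plate} gives \eqref{eq:err2}.
\end{proof}

\begin{corollary}[a priori error bounds]\label{cor:bound}
Under {\bf S}, for every $u^*\in V_h$,
\begin{equation}\label{eq:b1}
E_\lambda\lesssim h\norm f+\norm{\nabla(u-u^*)}+\sqrt\lambda\,\norm{\Pi\dv(u-u^*)}.
\end{equation}
For every $(\theta^*,w^*)\in V_h\times W_h$, with $\zeta^*:=t^{-2}(\nabla w^*-R\theta^*)$,
\begin{equation}\label{eq:b2}
E_t\lesssim h\norm g+\norm{\nabla(\theta-\theta^*)}+t\norm{R\zeta-\zeta^*}.
\end{equation}
\end{corollary}
\begin{proof}
By the Poincar\'e inequality on each element and \eqref{eq:reg},
\[
\norm{(I-\Pi)\sigma}\lesssim h\norm f,\qquad
S(u^*,u^*)^{1/2}\lesssim\norm{\nabla(u-u^*)}+h\norm f .
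\]
Take $v=u_h-u^*$ in \eqref{eq:err1}. The Cauchy--Schwarz inequality and {\bf S} bound $\tnorm v$ by the right side of \eqref{eq:b1}, and the triangle inequality proves \eqref{eq:b1}.

In \eqref{eq:err2} take $\phi=\theta^*-\theta_h$ and $y=w^*-w_h$. Then $\nabla y-R\phi=t^2(\zeta^*-\zeta_h)$, so
\[
b(\phi,\phi)+t^2\norm{\zeta^*-\zeta_h}^2=b(\theta^*-\theta,\phi)+t^2(\zeta^*-\zeta,\zeta^*-\zeta_h)+(\zeta,\phi-R\phi).
\]
By \eqref{eq:R} and \eqref{eq:reg}, $|(\zeta,\phi-R\phi)|\lesssim h\norm g\,|\phi|_1$ and $t\norm{\zeta-R\zeta}\lesssim h\norm g$. This bounds the first and third terms of $E_t$. The second is bounded through
$\nabla(w-w_h)=(\theta-R\theta)+R(\theta-\theta_h)+t^2(\zeta-\zeta_h)$.
\end{proof}

\section{Geometric assumptions on quadrilateral meshes}\label{sec:mesh}
Shape regularity has its usual meaning.
\begin{itemize}
\item[{\bf A1.}] There is $\kappa>0$ such that every $K\in\Th$ is a convex quadrilateral with sides of length at least $\kappa h_K$ and angles in $[\kappa,\pi-\kappa]$.
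\end{itemize}
The vector $m_K:=e_1+e_3=-(e_2+e_4)$ vanishes exactly when $K$ is a parallelogram. The first cancelation takes place inside one element, between opposite edges as in \cite{CC}.

\begin{lemma}[pairing of opposite edges]\label{lem:pair}
For $u\in H^3(K)^2$,
\[
\norm{\Pi\dv(u-u_I)}_{0,K}\lesssim|m_K|\,|u|_{2,K}+h_K^2|u|_{3,K}.
\]
\end{lemma}
\begin{proof}
The divergence theorem and the error formula of the trapezoidal rule give
\[
\int_K\dv(u-u_I)=-\frac12\sum_k\int_0^1\tau(1-\tau)\,D^2u(x_k+\tau e_k)[e_k,e_k]\times e_k\dd\tau .
\]
Replace $D^2u$ by its mean $B$ over $K$. By the trace and Poincar\'e inequalities, this changes the sum by $O(h_K^3|u|_{3,K})$. The cubic $c(e):=B[e,e]\times e$ is odd, and $e_3=m_K-e_1$. Therefore
\[
|c(e_1)+c(e_3)|\lesssim|B|h_K^2|m_K|\lesssim h_K|m_K|\,|u|_{2,K},
\]
and likewise for $e_2$ and $e_4$. Division by $|K|^{1/2}\eqsim h_K$ completes the proof.
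\end{proof}

Next let $\Omega=(0,1)^2$, $h=1/N$ with $N\ge2$, and $0<\eta\le h/8$. Put $\chi_{ij}:=(-1)^{i+j}$. The class $\mathcal M(h,\eta)$ of \emph{perturbed grids} consists of the meshes with nodes
\begin{equation}\label{eq:nodes}
x_{ij}=h(i,j)+\chi_{ij}s_{ij},\qquad 0\le i,j\le N,
\end{equation}
where $s=(s^{(1)},s^{(2)})$ satisfies:
\begin{itemize}
\item[{\bf A2.}] $|s_{ij}|\le\eta$; $\ s^{(1)}_{ij}=0$ for $i\in\{0,N\}$; $\ s^{(2)}_{ij}=0$ for $j\in\{0,N\}$.
\end{itemize}
Boundary nodes may thus slide along the boundary. The piecewise bilinear map $\Phi_s$ with $\Phi_s(ih,jh)=x_{ij}$ satisfies $|D\Phi_s-I|\le\sqrt2/4$ and preserves each side of the square, so it is a bi-Lipschitz map of $\overline\Omega$ onto itself. All angles of the mesh lie between $60^\circ$ and $120^\circ$. Hence {\bf A1} holds with an absolute constant, and $|m_K|\le4\eta$. Let $K_{ij}$ be the element with lower left vertex $x_{ij}$, and let $\chi$ be the checkerboard function equal to $\chi_{ij}$ on $K_{ij}$. Note that $\norm\chi=1$.

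\begin{lemma}[a mesh-dependent norm]\label{lem:norm}
On a perturbed grid, $\norm v\lesssim\norm{\Pi\nabla v}\le\tnorm v$ for all $v\in V_h$ and every four-node element. In particular, \eqref{eq:elash} is uniquely solvable.
\end{lemma}
\begin{proof}
Each $v_{ij}$ is a sum of at most $N$ differences $v_{k+1,l+1}-v_{kl}$ along a diagonal line that starts on the boundary. By the Cauchy--Schwarz inequality and \eqref{eq:diag},
\[
\norm v^2\lesssim h^2\sum|v_{ij}|^2\le\sum|v_{k+1,l+1}-v_{kl}|^2\lesssim\norm{\Pi\nabla v}^2 .\qedhere
\]
\end{proof}

The second cancelation takes place around a node. Label the four neighbors of an interior node $z$, and the four elements around it, by the points of the compass. For a piecewise constant $p$, formula \eqref{eq:div} gives
\begin{equation}\label{eq:r}
\begin{aligned}
(p,\dv v)&=\sum_zv(z)\times r_z(p),\\
2r_z(p)&:=p_{\rm NE}(x_{\rm E}-x_{\rm N})+p_{\rm NW}(x_{\rm N}-x_{\rm W})+p_{\rm SW}(x_{\rm W}-x_{\rm S})+p_{\rm SE}(x_{\rm S}-x_{\rm E}).
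\end{aligned}
\end{equation}
Define the discrete wave operator at interior nodes by
\[
(\Box s)_{ij}:=s_{i+1,j}+s_{i-1,j}-s_{i,j+1}-s_{i,j-1}.
\]

\begin{lemma}[the checkerboard identity]\label{lem:checker}
On a perturbed grid, for all $v,\phi\in V_h$,
\[
(\chi,\dv v)=\sum_{ij}(\Box s)_{ij}\times v_{ij},\qquad
(\chi,\rot\phi)=-\sum_{ij}(\Box s)_{ij}\cdot\phi_{ij}.
\]
\end{lemma}
\begin{proof}
At $z=x_{ij}$ we have $\chi_{\rm NE}=\chi_{\rm SW}=\chi_{ij}$ and $\chi_{\rm NW}=\chi_{\rm SE}=-\chi_{ij}$. So $r_z(\chi)=\chi_{ij}(\Box x)_{ij}$. The operator $\Box$ annihilates $h(i,j)$, and the four neighbors have the sign $-\chi_{ij}$. Thus $r_z(\chi)=-(\Box s)_{ij}$, which is the first identity. For the second, take $v=(\phi_2,-\phi_1)$.
\end{proof}

The identity is exact: there is no remainder in $s$.

\section{Error analysis on shape regular meshes}\label{sec:upper}
We now insert the nodal interpolants in Corollary~\ref{cor:bound}. The resulting bounds look pessimistic, but Section~\ref{sec:lock} shows that they cannot be improved.

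\begin{theorem}[a priori estimates on shape regular meshes]\label{thm:upper}
Assume {\bf A1}, and {\bf S} for the elasticity element. Then
\begin{equation}\label{eq:upper}
E_\lambda\lesssim\min\{1,h\sqrt\lambda\}\norm f,\qquad
E_t\lesssim\min\{1,h+h^2/t\}\norm g .
\end{equation}
If $u\in H^3(\Omega)^2$, then also
\begin{equation}\label{eq:upperm}
E_\lambda\lesssim h\norm f+\sqrt\lambda\,\Bigl(\max_K|m_K|\,|u|_2+h^2|u|_3\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
The zero function in Corollary~\ref{cor:bound} gives $E_\lambda\lesssim\norm f$ and $E_t\lesssim\norm g$, by \eqref{eq:reg}. The choice $u^*=u_I$ gives $E_\lambda\lesssim h\sqrt\lambda\norm f$ by \eqref{eq:interp}, and \eqref{eq:upperm} by Lemma~\ref{lem:pair}. For $(\theta^*,w^*)=(\theta_I,w_I)$, \eqref{eq:R} shows that $\zeta^*-R\zeta=t^{-2}R(\theta-\theta_I)$. Finally,
\[
\norm{R(\theta-\theta_I)}\lesssim\norm{\theta-\theta_I}+h|\theta-\theta_I|_1\lesssim h^2\norm g.\qedhere
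\]
\end{proof}

\section{Locking on a special class of meshes}\label{sec:lock}
In Sections~\ref{sec:absorb} and~\ref{sec:sharp}, $\Omega$ is the unit square, $h=1/N$, and $0<\eta\le h/8$ is arbitrary. Assumption {\bf S} is not used.

\subsection{Meshes that absorb the load}\label{sec:absorb}
By Lemma~\ref{lem:checker}, a load is the discrete gradient of a checkerboard pressure if its nodal forces are proportional to $\Box s$, up to a rotation. These forces themselves depend on the mesh, so we need a fixed point.

\begin{lemma}[a fixed point for the nodes]\label{lem:fix}
Let $F_{ij}(s)\in\mathbb R^2$, $0<i,j<N$, depend continuously on the arrays $s$ satisfying {\bf A2}. Suppose that $\sum|F_{ij}(s)|\le L$ for all such $s$, with $L>0$. Then some $s$ satisfying {\bf A2} solves $F(s)=(L/\eta)\,\Box s$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:wave} to the first component, and the same lemma with $i$ and $j$ exchanged to the second. We obtain a linear map $\mathcal G$ such that $\Box\mathcal GF=F$, the array $\mathcal GF$ satisfies the boundary conditions in {\bf A2}, and
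\[
|(\mathcal GF)_{ij}|\le\Bigl(\bigl(\textstyle\sum|F^{(1)}_{kl}|\bigr)^2+\bigl(\sum|F^{(2)}_{kl}|\bigr)^2\Bigr)^{1/2}\le\sum|F_{kl}| .
\]
So $s\mapsto(\eta/L)\,\mathcal GF(s)$ maps the compact convex set defined by {\bf A2} continuously into itself. Brouwer's theorem applies.
\end{proof}

The basis function $\varphi_{ij}$ of a perturbed grid is that of the uniform grid composed with $\Phi_s^{-1}$. It is therefore continuous in $s$ in the maximum norm, and so are the nodal loads used below.

\begin{theorem}[complete locking of four-node elements]\label{thm:lock}
For every $f\ne0$ there is a mesh in $\mathcal M(h,\eta)$ such that
\begin{equation}\label{eq:absorb}
(f,v)=\eta^{-1}\norm f_{L^1}\,(\chi,\dv v)\qquad\forall v\in V_h .
\end{equation}
On this mesh the $Q_1$--$P_0$ Stokes velocity is $u_h^\infty=0$. For every four-node element and every $\lambda$,
\begin{equation}\label{eq:lock}
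\norm{u_h}\lesssim\tnorm{u_h}\le\frac{\norm f_{L^1}}{\eta\sqrt\lambda}.
\end{equation}
\end{theorem}
\begin{proof}
Let $F_{ij}(s):=\bigl((f_2,\varphi_{ij}),-(f_1,\varphi_{ij})\bigr)$. Then $(f,v)=\sum F_{ij}\times v_{ij}$ and $\sum|F_{ij}|\le\norm f_{L^1}$. Lemmas~\ref{lem:fix} and~\ref{lem:checker} give \eqref{eq:absorb}. In particular $(f,v)=0$ whenever $\Pi\dv v=0$, so $u_h^\infty=0$. For finite $\lambda$, \eqref{eq:tnorm} gives
\[
\tnorm{u_h}^2=(f,u_h)\le\eta^{-1}\norm f_{L^1}\norm{\Pi\dv u_h}\le\eta^{-1}\lambda^{-1/2}\norm f_{L^1}\tnorm{u_h}.
\]
Lemma~\ref{lem:norm} completes the proof.
\end{proof}

The exact solution does not become small. Indeed, $(f,u)$ is the maximum of $2(f,v)-(\mathbb C\eps(v),\eps(v))$, and the choice $v=u^\infty$ gives $(f,u)\ge\norm{\nabla u^\infty}^2$ for all $\lambda$. This number is positive unless $f$ is a gradient. \emph{So no four-node element is free of locking on all shape regular meshes, even in $L^2$, and even if the meshes approach uniform grids at any prescribed speed.}

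\begin{remark}[other loads on the same mesh]
The mesh built for $f$ also fails for most other loads. If $\tilde u$ and $\tilde u_h$ are the exact and discrete Stokes velocities of a load $\tilde f$, then $(f,\tilde u_h)=0$ by \eqref{eq:absorb}. Hence $\norm{\tilde u-\tilde u_h}\ge|(f,\tilde u)|/\norm f$ for every $h$. If $f$ is not a gradient, the right side is positive for all $\tilde f$ outside a closed hyperplane.
\end{remark}

\begin{remark}[eight-node bricks]\label{rem:3d}
Extrude the mesh to the unit cube, and take the load $(f_1,f_2,0)$ and the function $\chi$ independent of $x_3$. Integrating \eqref{eq:absorb} over the horizontal sections, and using $\int_0^1\partial_3v_3\dd x_3=0$, shows that \eqref{eq:absorb} holds for the trilinear space. The three-dimensional $Q_1$--$P_0$ velocity therefore vanishes too.
\end{remark}

\begin{theorem}[complete locking of MITC4]\label{thm:lockplate}
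For every $g\ne0$ there is a mesh in $\mathcal M(h,\eta)$ such that
\begin{equation}\label{eq:absorbplate}
|(g,y)|\lesssim\frac{\norm g_{L^1}}{\eta h}\,\norm{\nabla y-R\phi}\qquad\forall(\phi,y)\in V_h\times W_h .
\end{equation}
On this mesh, $\norm{\theta_h}_1+\norm{w_h}_1\lesssim t\norm g_{L^1}/(\eta h)$ for all $0<t\le1$.
\end{theorem}
\begin{proof}
Let $\gamma:=\nabla y-R\phi$, and let $\gamma_{ij}$ be its circulation on the edge from $x_{ij}$ to $x_{i+1,j}$:
\[
\gamma_{ij}=y_{i+1,j}-y_{ij}-\tfrac12(\phi_{ij}+\phi_{i+1,j})\cdot(x_{i+1,j}-x_{ij}).
\]
For $0\le i<N$ and $0<j<N$ put $H_{ij}:=\sum_{i<k<N}(g,\varphi_{kj})$, so that $\sum|H_{ij}|\le N\norm g_{L^1}$. Summation by parts along the rows gives
\[
(g,y)=\sum H_{ij}(y_{i+1,j}-y_{ij})=\sum H_{ij}\gamma_{ij}+\sum F_{ij}\cdot\phi_{ij},
\]
where
\[
F_{ij}:=\tfrac12H_{ij}(x_{i+1,j}-x_{ij})+\tfrac12H_{i-1,j}(x_{ij}-x_{i-1,j}).
\]
Edges are shorter than $2h$, so $\sum|F_{ij}|\le L:=2\norm g_{L^1}$. Choose $s$ by Lemma~\ref{lem:fix}. By Lemma~\ref{lem:checker} and Stokes' theorem,
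\[
\sum F_{ij}\cdot\phi_{ij}=-\frac L\eta\,(\chi,\rot\phi)=\frac L\eta\sum_K\chi|_K\oint_{\partial K}\gamma\cdot{\rm d}x .
\]
There are $O(h^{-2})$ edges. Hence $|(g,y)|\lesssim\bigl(h^{-1}+(\eta h)^{-1}\bigr)\norm g_{L^1}(\sum_e\gamma_e^2)^{1/2}$, and \eqref{eq:absorbplate} follows from \eqref{eq:R}.

Now set $J^2:=b(\theta_h,\theta_h)+t^2\norm{\zeta_h}^2=(g,w_h)$. By \eqref{eq:absorbplate},
\[
J^2\lesssim\frac{\norm g_{L^1}}{\eta h}\,t^2\norm{\zeta_h}\le\frac{t\norm g_{L^1}}{\eta h}\,J .
\]
Finally, $\norm{\theta_h}_1\lesssim J$ and $\norm{\nabla w_h}\le\norm{R\theta_h}+t^2\norm{\zeta_h}\lesssim J$.
\end{proof}

Here too the exact solution stays away from zero. Restricting the maximum principle for $(g,w)$ to pairs $(\nabla y,y)$ with $y\in H^2_0(\Omega)$ gives
\begin{equation}\label{eq:compliance}
(g,w)\ge(g,w^0)>0\qquad\text{for all }t,
\end{equation}
where $w^0$ is the Kirchhoff deflection. The uniformly loaded square plate is one example.

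\subsection{Sharpness of the error estimates}\label{sec:sharp}
The same meshes give lower bounds in the whole range of the parameters.

\begin{theorem}[lower bounds]\label{thm:lower}
{\rm(a)} Let $u\ne0$ be smooth, compactly supported and divergence free. With $f:=-\Delta u$, it solves \eqref{eq:elas} for every $\lambda$. On the mesh of Theorem~\ref{thm:lock}, every four-node element satisfies
\[
E_\lambda\ge c_u\min\{1,\eta\sqrt\lambda\}.
\]
{\rm(b)} Let $g\ne0$ and $\eta=h/8$. On the mesh of Theorem~\ref{thm:lockplate},
\[
h+E_t\ge c_g\min\{1,h+h^2/t\}.
\]
The constants $c_u,c_g>0$ do not depend on $h$, $\eta$, $\lambda$ or $t$.
\end{theorem}
\begin{proof}
(a) We have $(f,v)=(\nabla u,\nabla v)$ and $\sqrt\lambda\norm{\Pi\dv u_h}\le E_\lambda$. By \eqref{eq:absorb},
\[
\norm{\nabla u}^2=(f,u-u_h)+(f,u_h)\le\Bigl(\norm{\nabla u}+\frac{\norm f_{L^1}}{\eta\sqrt\lambda}\Bigr)E_\lambda .
\]
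(b) For $t\ge h$ there is nothing to prove, so let $t<h$. We allow constants to depend on $g$. By \eqref{eq:reg}, $t^2\norm{\zeta_h}\le t(E_t+t\norm\zeta)\lesssim t(E_t+h)$. Then \eqref{eq:compliance} and \eqref{eq:absorbplate} give
\[
1\lesssim(g,w-w_h)+(g,w_h)\lesssim\Bigl(1+\frac t{h^2}\Bigr)(E_t+h).\qedhere
\]
\end{proof}

With $\eta=h/8$ these bounds match \eqref{eq:upper}, the one for the plate up to the unavoidable term $h$. The bound $\min\{1,h\sqrt\lambda\}$ also holds for the fully integrated bilinear element. So in the worst case, averaging the divergence gains nothing in the energy error. For $h^2\le\eta\le h/8$, part (a) shows in addition that the distortion term in \eqref{eq:upperm} is sharp.

\subsection{Congruent trapezoids}
The meshes above are adapted to a load. We now show that convergence also fails on a fixed periodic pattern, whatever the mesh looks like elsewhere. Let $\omega\subset\Omega$ be open. Suppose that every element meeting $\omega$ is a cell of the infinite grid \eqref{eq:nodes} with $s_{ij}=ha$, where $a$ is a fixed vector and $0<|a|\le1/8$. For $a=(0,\alpha)$ these cells are congruent isosceles trapezoids.

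\begin{theorem}[loss of approximation on a periodic pattern]\label{thm:trap}
Let $u\in H_0^1(\Omega)^2$ be of class $C^2$ in $\omega$, with $a\cdot\nabla\eps_{12}(u)\not\equiv0$ there. Then there is $c>0$ such that, for all small $h$,
\[
\norm{u-v}_{1,\omega}+h^{-1}\norm{\Pi\dv v}_{0,\omega}\ge c\qquad\forall v\in V_h .
\]
\end{theorem}
\begin{proof}
Choose $\psi\in C_c^\infty(\omega)$ with $c_0:=2\int\psi\,a\cdot\nabla\eps_{12}(u)>0$. Let $p:=\chi_{ij}\psi\bigl(h(i+\frac12,j+\frac12)\bigr)$ on $K_{ij}$. The four neighbors of a node all move by the same vector, so the differences in \eqref{eq:r} are those of the uniform grid. Hence
\[
(p,\dv v)=h^2\sum\chi_{ij}\,v_{ij}\times\Psi_h(ih,jh).
\]
Here $\Psi_h$ is a combination of difference quotients of $\psi$. It is supported in a fixed compact subset of $\omega$ and converges, with all derivatives, to $\Psi:=(\partial_1\psi,-\partial_2\psi)$.

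For a finitely supported array $\xi$ we have $\sum\chi_{ij}\xi_{ij}=\frac12\sum\chi_{ij}(\xi_{ij}-\xi_{i+1,j})$. One use of this identity gives
\begin{equation}\label{eq:small}
|(p,\dv v)|\lesssim h\norm v_{1,\omega'}
\end{equation}
for every continuous piecewise bilinear $v$, with a fixed $\omega'\Subset\omega$. On the other hand,
\[
u(x_{ij})=u(ih,jh)+\chi_{ij}h\,(a\cdot\nabla)u(ih,jh)+O(h^2).
\]
The first term contributes $O(h^2)$ to $(p,\dv u_I)$, by two uses of the same identity. In the second term the signs cancel, which leaves a Riemann sum. Thus
\[
(p,\dv u_I)=h\int\bigl((a\cdot\nabla)u\bigr)\times\Psi+o(h)=c_0h+o(h).
\]
Applying \eqref{eq:small} to $u_I-v$, we obtain $c_0+o(1)\lesssim\norm{u_I-v}_{1,\omega'}+h^{-1}\norm{\Pi\dv v}_{0,\omega}$. Since $\norm{u-u_I}_{1,\omega'}\to0$, the claim follows.
\end{proof}

Taking $u=u^\infty$ and $v=u_h^\infty$ shows that the $Q_1$--$P_0$ velocity does not converge in $H^1$ on such meshes, unless the shear strain is constant in the direction $a$. For MITC4, take $u=(\partial_2w^0,-\partial_1w^0)$ and $v=(\theta_{h,2},-\theta_{h,1})$. By \eqref{eq:R} and the energy bound $t\norm{\zeta_h}\lesssim\norm g$, we have $\norm{\Pi\rot\theta_h}_{0,\omega}\lesssim h^{-1}t\norm g$. So for smooth $g$ the rotations do not converge in $H^1$ to $\nabla w^0$ as $h\to0$ and $t/h^2\to0$, unless $a\cdot\nabla(\partial_{11}w^0-\partial_{22}w^0)\equiv0$ in $\omega$.

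\section{Error analysis on randomly perturbed grids}\label{sec:random}
We return to the unit square and show that a typical perturbed grid behaves well. The construction follows the macroelement technique \cite{Stenberg}, except that the local constants are not uniformly bounded and are averaged instead.

Let $N\ge21$. Split each index direction into intervals of $21$ to $41$ cells. This partitions the mesh into macroelements $M$. For a group of $3\times3$ elements, consider pressures that vanish on the central element. Let $\Delta$ be the determinant of the linear map from the other eight values to the four vectors $r_z(p)/h$ at the inner nodes of the group. The interior nodes of each $M$ contain $25$ disjoint arrays of $4\times4$ nodes. We fix such arrays, and let $\Delta_M$ be the largest $|\Delta|$ among the corresponding groups. Finally, $\widetilde M$ is the set of points of $\Omega$ within distance $2h$ of the unperturbed position of $M$. These sets do not depend on $s$ and have bounded overlap.

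\begin{lemma}[an interpolation preserving the mean divergence]\label{lem:fortin}
Suppose that $\Th\in\mathcal M(h,h/8)$ and that all $\Delta_M$ are positive. For $u\in(H^2(\Omega)\cap H_0^1(\Omega))^2$ there is $u^*\in V_h$ with
\[
\Pi\dv(u-u^*)=0,\qquad
\norm{\nabla(u-u^*)}^2\lesssim h^2\sum_M(1+\Delta_M^{-2})\,|u|_{2,\widetilde M}^2 .
\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be the polygonal side shared by two macroelements. Pick a node $z$ on $\Sigma$ other than its ends, and let $n$ be the normal to the unperturbed side. The field $\varphi_zn$ vanishes on all other sides of macroelements. Its flux through $\Sigma$ has modulus at least $7h/8$. By \eqref{eq:interp} and the trace inequality, the flux of $u-u_I$ through $\Sigma$ is $O(h^2|u|_{2,M})$ for either adjacent $M$.

Adding one multiple of $\varphi_zn$ for each $\Sigma$ to $u_I$, we therefore obtain $v\in V_h$ with
\[
\int_M\dv(u-v)=0,\qquad|u-v|_{1,M}\lesssim h|u|_{2,\widetilde M}\qquad\text{for all }M .
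\]
Lemma~\ref{lem:local} provides $v_M\in V_h$, supported in $M$, with $\Pi\dv v_M=\Pi\dv(u-v)$ on $M$ and $|v_M|_1\lesssim(1+\Delta_M^{-1})|u-v|_{1,M}$. Set $u^*:=v+\sum_Mv_M$.
\end{proof}

\begin{theorem}[convergence without locking on random grids]\label{thm:random}
Fix $0<\delta\le1/8$. Let the boundary nodes be unperturbed. Let the interior $s_{ij}$ be independent and uniformly distributed in the disk of radius $\delta h$. Then, for every four-node element satisfying {\bf S} and for MITC4,
\[
(\mathbb E\,E_\lambda^2)^{1/2}\le C_\delta\,h\norm f,\qquad
(\mathbb E\,E_t^2)^{1/2}\le C_\delta\,h\norm g,
\]
where $C_\delta$ is independent of $h$, $\lambda$ and $t$.
\end{theorem}
\begin{proof}
We use the following fact \cite{CW}. If $P\not\equiv0$ is a polynomial of degree at most $n$ and $D$ is a convex body, then the measure of $\{x\in D:|P(x)|\le\rho\}$ is at most $C(P,D)\rho^{1/n}$.

By Lemma~\ref{lem:det}, $\Delta$ is a fixed nonzero polynomial of degree at most eight in the scaled displacements of sixteen nodes. The $25$ determinants of a macroelement are independent, so
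\[
\mathbb P(\Delta_M\le\rho)\le C_\delta\,\rho^{25/8}.
\]
Since $25/8>2$, it follows that $\Delta_M>0$ almost surely and $\mathbb E\,\Delta_M^{-2}\le C_\delta$. Lemma~\ref{lem:fortin} gives $\mathbb E\norm{\nabla(u-u^*)}^2\le C_\delta h^2|u|_2^2$. The first estimate now follows from \eqref{eq:b1} and \eqref{eq:reg}.

For the plate, apply Lemma~\ref{lem:fortin} to $(\theta_2,-\theta_1)$. This gives $\theta^*\in V_h$ with $\Pi\rot(\theta-\theta^*)=0$ and $\mathbb E\norm{\nabla(\theta-\theta^*)}^2\le C_\delta h^2|\theta|_2^2$. The circulations of $\theta^*-\theta$ add up to zero around each element and vanish on boundary edges. As $\Omega$ is simply connected, $R(\theta^*-\theta)=\nabla y$ for some $y\in W_h$. With $w^*:=w_I+y$ we get $\zeta^*=R\zeta$. Then \eqref{eq:b2} and \eqref{eq:reg} give the second estimate.
\end{proof}

\begin{remark}[what numerical tests can miss]
The class $\mathcal M(h,\delta h)$ contains meshes on which the methods lock completely, yet its mean square error is optimal. Tests on randomly distorted meshes, like tests on successively refined ones, are therefore unlikely to reveal the failure.
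\end{remark}

\section{Conclusion and Future Work}
Shape regularity does not protect four-node elements from locking, and neither does closeness to a uniform grid. Some structural hypothesis, such as the refinement assumption of \cite{PiSt,Duran} or randomness of the nodes, is needed. Without one, the worst errors have the orders $\min\{1,h\sqrt\lambda\}$ and $\min\{1,h+h^2/t\}$. The second formula gives a further reason for the stabilized MITC4 element \cite{LSV}, which replaces $t^2$ by $t^2+\alpha h^2$.

Several questions are not answered here. Theorem~\ref{thm:random} requires the connectivity of a grid and a fixed relative amplitude $\delta$. In three dimensions we have only the negative result of Remark~\ref{rem:3d}, for horizontal loads that are constant in the vertical direction. A geometric description of all mesh sequences that are free of locking is also missing.

\appendix
\section*{Appendix A: A discrete wave equation}
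\setcounter{section}{1}\setcounter{theorem}{0}
The bound below is independent of $N$ because the fundamental solution of $\Box$ takes only the values $0$ and $-1$.

\begin{lemma}[the discrete d'Alembert formula]\label{lem:wave}
Given real numbers $F_{ij}$, $0<i,j<N$, there is an array $\xi_{ij}$, $0\le i,j\le N$, depending linearly on $F$, such that
\[
\Box\xi=F,\qquad\xi_{0j}=\xi_{Nj}=0,\qquad|\xi_{ij}|\le\sum_{kl}|F_{kl}| .
\]
\end{lemma}
\begin{proof}
Extend $F_{kl}$ to an odd and $2N$-periodic function of $k$. Define $\xi_{ij}:=-\sum F_{kl}$, where the sum runs over
\[
1\le l\le j-1,\qquad|k-i|\le j-l-1,\qquad k-i\equiv j-l-1\pmod 2 .
\]
Then $\xi_{i0}=\xi_{i1}=0$. Comparing the index sets gives $\xi_{i,j+1}+\xi_{i,j-1}=\xi_{i+1,j}+\xi_{i-1,j}-F_{ij}$, which is $\Box\xi=F$. The array $\xi$ is odd and $2N$-periodic in $i$, so it vanishes for $i=0$ and $i=N$. For each $l$, the index $k$ stays in a window of fewer than $2N$ integers. Hence each original value $F_{kl}$ occurs at most once with each sign, and the bound follows.
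\end{proof}

\section*{Appendix B: A local inverse of the divergence}
\setcounter{section}{2}\setcounter{theorem}{0}
Here we prove the two facts about the determinant $\Delta$ used in Section~\ref{sec:random}. By scaling, we take $h=1$.

\begin{lemma}[nondegeneracy of the determinant]\label{lem:det}
As a function of the displacements of the sixteen nodes of a group, $\Delta$ is a nonzero polynomial of degree at most eight.
\end{lemma}
\begin{proof}
The entries of the $8\times8$ matrix are affine in the nodes, by \eqref{eq:r}. It remains to find one configuration with a trivial kernel. Number the nodes by $0\le i,j\le3$, and move only the node $(1,0)$, horizontally. Suppose that $p_{11}=0$ and $r_z(p)=0$ at the four inner nodes.

At $(2,1)$, $(1,2)$ and $(2,2)$ all neighbors are unmoved, and $r_z=0$ means $p_{\rm NE}=p_{\rm SW}$ and $p_{\rm NW}=p_{\rm SE}$. Therefore
\[
p_{20}=p_{02}=p_{22}=0,\qquad p_{10}=p_{21}=p_{12}=p_{01}=:\beta .
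\]
At $(1,1)$ the equation becomes $\beta(x_{\rm N}-x_{\rm E})+(p_{00}-\beta)(x_{\rm W}-x_{\rm S})=0$. The two vectors are not parallel, because $x_{\rm S}$ has moved. So $\beta=p_{00}=0$.
\end{proof}

\begin{lemma}[a right inverse on a macroelement]\label{lem:local}
Let $\Delta_M>0$. For every piecewise constant $q$ with $\int_Mq=0$ there is $v_M\in V_h$, supported in $M$, such that $\Pi\dv v_M=q$ on $M$ and $|v_M|_1\lesssim(1+\Delta_M^{-1})\norm q_{0,M}$.
\end{lemma}
\begin{proof}
For a piecewise constant $p$, let $\rho$ be the maximum of $|r_z(p)|$ over the interior nodes of $M$. The number of elements in $M$ is bounded. By \eqref{eq:r} and duality, it therefore suffices to show that
\[
\min_{c\in\mathbb R}\,\max_M|p-c|\lesssim(1+\Delta_M^{-1})\,\rho .
\]
Constants do not change $r_z(p)$. So we may assume that $p$ vanishes on the central element of a group with $|\Delta|=\Delta_M$. Cramer's rule gives $|p|\lesssim\rho/\Delta_M$ on this group.

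The four vectors in \eqref{eq:r} lie within $1/4$ of $(1,-1)$, $(1,1)$, $(-1,1)$ and $(-1,-1)$. Any two consecutive ones are thus uniformly independent. Hence, at an interior node, the values of $p$ on two adjacent elements and $\rho$ control its values on the other two. This extends the bound from a rectangle of elements to the next row or column, at the cost of a constant factor. A bounded number of such steps covers $M$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF} D.~N. Arnold, D.~Boffi, and R.~S. Falk, \emph{Approximation by quadrilateral finite elements}, Math. Comp., 71 (2002), pp.~909--922.
\bibitem{AF} D.~N. Arnold and R.~S. Falk, \emph{A uniformly accurate finite element method for the Reissner--Mindlin plate}, SIAM J. Numer. Anal., 26 (1989), pp.~1276--1290.
\bibitem{BB} K.-J. Bathe and F.~Brezzi, \emph{On the convergence of a four-node plate bending element based on Mindlin/Reissner plate theory and a mixed interpolation}, in The Mathematics of Finite Elements and Applications V, Academic Press, 1985, pp.~491--503.
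\bibitem{BD} K.-J. Bathe and E.~N. Dvorkin, \emph{A four-node plate bending element based on Mindlin/Reissner plate theory and a mixed interpolation}, Internat. J. Numer. Methods Engrg., 21 (1985), pp.~367--383.
\bibitem{BBM} L.~Beir\~ao da Veiga, F.~Brezzi, and L.~D. Marini, \emph{Virtual elements for linear elasticity problems}, SIAM J. Numer. Anal., 51 (2013), pp.~794--812.
\bibitem{BBF} D.~Boffi, F.~Brezzi, and M.~Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{BN} J.~M. Boland and R.~A. Nicolaides, \emph{Stable and semistable low order finite elements for viscous flows}, SIAM J. Numer. Anal., 22 (1985), pp.~474--492.
\bibitem{BKN} F.~Boyer, S.~Krell, and F.~Nabet, \emph{Inf-sup stability of the discrete duality finite volume method for the 2D Stokes problem}, Math. Comp., 84 (2015), pp.~2705--2742.
\bibitem{BCR} D.~Braess, C.~Carstensen, and B.~D. Reddy, \emph{Uniform convergence and a posteriori error estimators for the enhanced strain finite element method}, Numer. Math., 96 (2004), pp.~461--479.
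\bibitem{BS} S.~C. Brenner and L.-Y. Sung, \emph{Linear finite element methods for planar linear elasticity}, Math. Comp., 59 (1992), pp.~321--338.
\bibitem{CMRS} A.~Cangiani, G.~Manzini, A.~Russo, and N.~Sukumar, \emph{Hourglass stabilization and the virtual element method}, Internat. J. Numer. Methods Engrg., 102 (2015), pp.~404--436.
\bibitem{CC} S.~Cao and L.~Chen, \emph{Anisotropic error estimates of the linear virtual element method on polygonal meshes}, SIAM J. Numer. Anal., 56 (2018), pp.~2913--2939; arXiv:1806.09069.
\bibitem{CW} A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$}, Math. Res. Lett., 8 (2001), pp.~233--248.
\bibitem{Duran} R.~G. Dur\'an, E.~Hern\'andez, L.~Hervella-Nieto, E.~Liberman, and R.~Rodr\'iguez, \emph{Error estimates for low-order isoparametric quadrilateral finite elements for plates}, SIAM J. Numer. Anal., 41 (2003), pp.~1751--1772.
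\bibitem{DL} R.~Dur\'an and E.~Liberman, \emph{On mixed finite element methods for the Reissner--Mindlin plate model}, Math. Comp., 58 (1992), pp.~561--573.
\bibitem{FB} D.~P. Flanagan and T.~Belytschko, \emph{A uniform strain hexahedron and quadrilateral with orthogonal hourglass control}, Internat. J. Numer. Methods Engrg., 17 (1981), pp.~679--706.
\bibitem{GR} V.~Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.
\bibitem{JP} C.~Johnson and J.~Pitk\"aranta, \emph{Analysis of some mixed finite element methods related to reduced integration}, Math. Comp., 38 (1982), pp.~375--400.
\bibitem{LSV} M.~Lyly, R.~Stenberg, and T.~Vihinen, \emph{A stable bilinear element for the Reissner--Mindlin plate model}, Comput. Methods Appl. Mech. Engrg., 110 (1993), pp.~343--357.
\bibitem{MacNeal} R.~H. MacNeal, \emph{A theorem regarding the locking of tapered four-noded membrane elements}, Internat. J. Numer. Methods Engrg., 24 (1987), pp.~1793--1799.
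\bibitem{MO} D.~S. Malkus and E.~T. Olsen, \emph{Obtaining error estimates for optimally constrained incompressible finite elements}, Comput. Methods Appl. Mech. Engrg., 45 (1984), pp.~331--353.
\bibitem{NPR} J.~C. Nagtegaal, D.~M. Parks, and J.~R. Rice, \emph{On numerically accurate finite element solutions in the fully plastic range}, Comput. Methods Appl. Mech. Engrg., 4 (1974), pp.~153--177.
\bibitem{PS84} T.~H.~H. Pian and K.~Sumihara, \emph{Rational approach for assumed stress finite elements}, Internat. J. Numer. Methods Engrg., 20 (1984), pp.~1685--1695.
\bibitem{PiSt} J.~Pitk\"aranta and R.~Stenberg, \emph{Error bounds for the approximation of the Stokes problem using bilinear/constant elements on irregular quadrilateral meshes}, in The Mathematics of Finite Elements and Applications V, Academic Press, 1985, pp.~325--334.
\bibitem{Sani} R.~L. Sani, P.~M. Gresho, R.~L. Lee, D.~F. Griffiths, and M.~Engelman, \emph{The cause and cure of the spurious pressures generated by certain FEM solutions of the incompressible Navier--Stokes equations, Parts 1 and 2}, Internat. J. Numer. Methods Fluids, 1 (1981), pp.~17--43 and 171--204.
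\bibitem{SR} J.~C. Simo and M.~S. Rifai, \emph{A class of mixed assumed strain methods and the method of incompatible modes}, Internat. J. Numer. Methods Engrg., 29 (1990), pp.~1595--1638.
\bibitem{Stenberg} R.~Stenberg, \emph{Analysis of mixed fin
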